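# The Larkin–Ovchinnikov state beyond mean-field theory: a proof of long-range order in a lattice of spin-imbalanced Fermi tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Fulde–Ferrell–Larkin–Ovchinnikov (FFLO) superfluid occurs in the exact ground state of a translation-invariant, short-range lattice Hamiltonian in three dimensions. The system is a half-filled array of tubes in a Zeeman field, coupled by pair tunnelling. The result holds at weak attraction for every polarization between zero and one. It requires either a large but finite number of flavours, or a tunnelling range of the order of the coherence length. The pair correlations have off-diagonal long-range order, and gauge and translation symmetries are spontaneously broken. No ansatz is made: we show that the order parameter is locally the Larkin–Ovchinnikov standing wave, and we obtain its wave vector and amplitude explicitly. For tunnelling with a power-law tail, the order persists at positive temperature.

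## 1. Introduction

### 1.1. Finite-momentum pairing and fluctuations

A Zeeman field separates the Fermi surfaces of two spin components. Cooper pairs can compensate for the mismatch by acquiring a momentum $q$. The order parameter then becomes a plane wave (FF) [1] or a standing wave (LO) [2].

The review by Kinnunen, Baarsma, Martikainen and Törmä [3] explains how nesting in a lattice favours these states. It also identifies as open questions their stability against fluctuations and the form of the stable order parameter. The evidence beyond mean-field theory is mainly numerical. FFLO order has been found with cluster dynamical mean-field theory [4] and with constrained-path quantum Monte Carlo [5], and diagrammatic Monte Carlo finds an FFLO instability of the normal state [6]. On the other hand, fluctuations of the continuum state are unusually soft [7], and recent $T$-matrix calculations find the FF state unstable even in a cubic lattice [8].

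### 1.2. Coupled tubes and rigorous results

Arrays of tubes combine one-dimensional nesting with the possibility of three-dimensional order. The mean-field solution for one tube is a soliton lattice, which turns into a cosine at high fields [9]. Tubes coupled by pair tunnelling have been studied by bosonization and renormalization group methods [10, 11] and in mean-field theory [12]. These are the closest predecessors of our work, and the physical picture that we confirm is theirs.

Proofs of long-range order exist in related settings. They cover pairing without spin imbalance, in a $\pi$-flux model [13] and in the strongly attractive Hubbard model [14], and uniform chiral order with many flavours [15]. Exact pair-density waves are known in projected flat bands, where a symmetry fixes the wave vector [16]. For the related Peierls problem, modulated local minima of the mean-field energy have been constructed [17]. We know of no earlier proof that spin imbalance produces spontaneously modulated pair order in a translation-invariant many-body Hamiltonian with short-range interactions.

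### 1.3. Structure of this article

We give such a proof here. Section 2 defines the model and states the result, and section 3 computes the energy of an LO trial state. In section 4 we bound the fluctuations using reflection positivity [18, 19], applied only to planes parallel to the tubes. The use of infrared bounds to compare a system with its mean-field theory follows [20]. Section 5 shows that every state of a tube with nearly minimal energy has the LO form. Section 6 completes the proof, and section 7 discusses its scope.

## 2. The model and the main result

### 2.1. The Hamiltonian for an array of tubes

Sites are labelled by $(x,\mathbf r)\in\mathbb Z\times\mathbb Z^2$, where $x$ runs along a tube. The fermions have spin $\sigma$ and flavour $a=1,\dots,N$. The hopping energy and $k_B$ are set to one. The Hamiltonian is

$$
\begin{aligned}
H={}&-\sum_{x,\mathbf r,a,\sigma}\big(c^\dagger_{x\mathbf r a\sigma}c_{x+1,\mathbf r a\sigma}+\text{h.c.}\big)-h\sum_{x,\mathbf r,a}(n_{x\mathbf r a\uparrow}-n_{x\mathbf r a\downarrow})\\
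&-\frac{gN}{2}\sum_{x,\mathbf r,\mathbf r'}J(\mathbf r-\mathbf r')\big(P^\dagger_{x\mathbf r}P_{x\mathbf r'}+P_{x\mathbf r}P^\dagger_{x\mathbf r'}\big),
\end{aligned}\tag{1}
$$

where $P_{x\mathbf r}=N^{-1}\sum_a c_{x\mathbf r a\downarrow}c_{x\mathbf r a\uparrow}$, $g>0$ and $\sum_{\mathbf r}J(\mathbf r)=1$.

The term $\mathbf r=\mathbf r'$ is the Hubbard attraction for $N=1$, and its usual $Sp(2N)$ generalization [21] otherwise. The other terms move pairs between tubes. The interaction is local in $x$, so it favours no pair momentum along the tubes. Particle-hole symmetry fixes the density at half filling.

The strength of fluctuations is measured by

$$
\varepsilon_0=\frac1N\int\frac{d^2k}{(2\pi)^2}\frac{\hat J_+(\mathbf k)}{\sqrt{1-\hat J(\mathbf k)}},\qquad
\varepsilon_1=\frac1N\int\frac{d^2k}{(2\pi)^2}\frac{\hat J_+(\mathbf k)}{1-\hat J(\mathbf k)},\tag{2}
$$

where $\hat J_+$ is the positive part of the Fourier transform of $J$. We consider three kernels, with $0<j\le1/4$ and $\ell\ge1$.

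| Kernel | $J(\mathbf r)$ | Fluctuation parameters |
|---|---|---|
| A | $1-4j$ at $\mathbf r=0$, and $j$ on the four neighbours | $\varepsilon_0\le C/(N\sqrt j)$ |
| B | $\propto e^{-\lVert\mathbf r\rVert_1/\ell}$ | $\varepsilon_0\le C/(N\ell^2)$ |
| C | $\propto(\ell+\lVert\mathbf r\rVert_1)^{-3}$ | $\varepsilon_0,\varepsilon_1\le C/(N\ell^2)$ |

For A the bound follows from $1-\hat J\ge cj|\mathbf k|^2$. For B and C we have $\hat J\ge0$ and $J(0)\le C\ell^{-2}$. For B, moreover, $1-\hat J\ge c\min(1,\ell^2|\mathbf k|^2)$. Kernel C is a positive mixture of exponentials, because $(\ell+u)^{-3}=\frac12\int_0^\infty s^2e^{-s(\ell+u)}ds$. The components with $s\le|\mathbf k|$ give $1-\hat J\ge c\min(1,\ell|\mathbf k|)$.

### 2.2. The order parameter

We take the Gibbs state at temperature $T$ on an $L\times L'\times L'$ torus with even sides and periodized $J$. At $T=0$ this means the uniform mixture of ground states. Let $\omega$ be any limit point as $L,L'\to\infty$, with all other parameters fixed. No symmetry-breaking field is applied.

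The state $\omega$ has a unique decomposition $\omega=\mathbb E\,\omega_\lambda$ into states that are ergodic under translations of $\mathbf r$ [22]. We call these the pure phases. For even local observables $O$ and $O'$, the mean of $\omega(OO')$ over transverse translations of $O'$ equals $\mathbb E\,\omega_\lambda(O)\omega_\lambda(O')$. The order parameter of a pure phase is

$$
\Phi(x)=g\,\omega_\lambda(P_{x\mathbf r}).
$$

It is a stationary random sequence. The momentum distribution $\nu$ of the condensate is defined by $\mathbb E\,\overline{\Phi(0)}\Phi(x)=\int e^{ipx}\nu(dp)$.

### 2.3. Larkin–Ovchinnikov order

Fix $0<h<2$. The free Fermi momenta are $k_{F\downarrow}=\kappa$ and $k_{F\uparrow}=\pi-\kappa$, where $\kappa=\arccos(h/2)$. We define

$$
q=k_{F\uparrow}-k_{F\downarrow}=\pi-2\kappa,\qquad v=\sqrt{4-h^2},\qquad
\Delta=\frac{4v^2}{h}\,e^{-2\pi v/g}.\tag{3}
$$

**Theorem.** *Fix $0<h<2$ and $\Lambda\ge1$, and let $J$ be of type A, B or C. Suppose that $\varepsilon_0\le\Delta^2$. Suppose also that either $T=0$, or $T\le g\Delta$ and $\varepsilon_1\le\Delta$. Then the following statements hold, with $o(1)\to0$ as $g\to0$ uniformly in $N$, $J$, $T$ and $\omega$.*

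*(i) The pair correlations have long-range order. For $|x|\le\Lambda/\Delta$,*

$$
\lim_{|\mathbf r|\to\infty}g^2\,\omega(P^\dagger_{0\mathbf 0}P_{x\mathbf r})=2\Delta^2\,[\cos qx+o(1)].
$$

*(ii) The measure $\nu$ has two peaks, at $\pm q$. Each is contained in an interval of width $o(\Delta)$ and has weight $\Delta^2[1+o(1)]$. The remaining weight is $o(\Delta^2)$.*

*(iii) The pure phases have the LO form. For $1\le n\le\Lambda/\Delta$,*

$$
\mathbb E\,\min_{\theta,\varphi}\ \frac1n\sum_{x=1}^n\big|\Phi(x)-2\Delta e^{i\theta}\cos(qx+\varphi)\big|^2=o(\Delta^2).
$$

*(iv) The polarization is $q/\pi+o(1)$. The energy per site and flavour lies $\Delta^2[1+o(1)]/(2\pi v)$ below that of the free ground state.*

The thermodynamic limit is taken first, so the theorem establishes order at fixed, finite parameters. For small $g$ it applies to the nearest-neighbour model A whenever $N\ge C/(\sqrt j\,\Delta^2)$. It applies to the two-component gas, $N=1$, with kernel B whenever $\ell\ge C/\Delta$. With kernel C it applies up to the temperature $g\Delta$.

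The BCS gap at zero field is exponentially small in $1/g$. The fixed field $h$ therefore lies far beyond the Chandrasekhar–Clogston limit.

### 2.4. The particle-hole transformation

Following Shiba [23], set $\psi_1=c_\downarrow$ and $\psi_2=(-1)^{x+1}c^\dagger_\uparrow$. Both components then have the dispersion

$$
\xi_k=h-2\cos k,
$$

with Fermi points $\pm\kappa$ and Fermi velocity $v$. In terms of the Pauli matrices $\sigma^j$, define $S^j=(2N)^{-1}\sum_a\psi_a^\dagger\sigma^j\psi_a$. Then $P_{x\mathbf r}=(-1)^x(S^1_{x\mathbf r}-iS^2_{x\mathbf r})$, and the interaction is

$$
-gN\sum_{x,\mathbf r,\mathbf r'}J(\mathbf r-\mathbf r')\big(S^1_{x\mathbf r}S^1_{x\mathbf r'}+S^2_{x\mathbf r}S^2_{x\mathbf r'}\big).\tag{4}
$$

The pair momenta $\mp q$ become the nesting vectors $\pm2\kappa$.

## 3. The energy of a single tube

### 3.1. The pairing functional

Consider a ring of $L$ sites and a one-body density matrix

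$$
\Gamma=\begin{pmatrix}\gamma_1&\alpha\\ \alpha^\dagger&\gamma_2\end{pmatrix},\qquad0\le\Gamma\le1,
$$

which may be random. We write $\tau(X)=\mathbb E\,L^{-1}\mathrm{Tr}X$ and $\int_k=L^{-1}\sum_k$. For functions on the ring, $\|f\|^2=\mathbb E\,L^{-1}\sum_x|f(x)|^2$, with scalar product $\langle\cdot,\cdot\rangle$. Let $\Gamma_0$ be the projection on $\xi<0$, and define

$$
Q=\Gamma-\Gamma_0,\quad K=\tau(\xi Q)\ge0,\quad\rho(x)=\alpha(x,x),\quad\mathcal F(\Gamma)=K-g\|\rho\|^2.\tag{5}
$$

We also set $B=g\rho$, so that $|B(x)|\le g$.

The limit $L\to\infty$ is always taken before $g\to0$. Momentum sums may then be replaced by integrals, and we omit the $O(1/L)$ errors. The notation $a\lesssim b$ means $a\le Cb$, with $C$ depending only on $h$. We fix $w>0$ with $10w<\min(\kappa,\pi-2\kappa)$.

The states $u+\kappa$ and $u-\kappa$ differ in energy by $2v\sin u$. They lie on opposite sides of the Fermi surface for $|u|<2\kappa$. The value of $\Delta$ in equation (3) is chosen so that

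$$
\int_{-2\kappa}^{2\kappa}\frac{du}{4\pi\sqrt{v^2\sin^2u+\Delta^2}}
=\frac1{2\pi v}\ln\frac{4v\tan\kappa}{\Delta}+o(1)=\frac1g+o(1).\tag{6}
$$

### 3.2. The LO trial state

**Lemma 1.** *There is a $\Gamma$ with $\mathcal F(\Gamma)\le-\Delta^2/(2\pi v)+o(\Delta^2)$.*

*Proof.* By changing $h$ by $O(1/L)$, we may assume that $2\kappa$ is an allowed momentum. Let $V=-2\Delta\cos(2\kappa x)\,\sigma^1$. Completing the square gives

$$
\mathcal F(\Gamma)\le K+\tau(V\Gamma)+2\Delta^2/g.
$$

The operator $V$ links the momenta $u+\kappa$ and $u-\kappa$ of opposite components. There are two such links for each $u$, each with matrix element $-\Delta$.

The links with $|u|<w$ form disjoint $2\times2$ blocks. Let $\Gamma_1$ project on the lower eigenvector of $\xi+V$ in each block, and equal $\Gamma_0$ elsewhere. Each block gains the energy $\sqrt{v^2\sin^2u+\Delta^2}-v|\sin u|$, and $\tau|\Gamma_1-\Gamma_0|\lesssim\Delta/g$.

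Let $V'$ consist of the links with $w\le|u|<2\kappa$. Solve $[\xi,\Omega]=-V'$ for an anti-Hermitian $\Omega$ supported on these links. Its operator norm is $O(\Delta)$, and

$$
e^{-\Omega}(\xi+V)e^{\Omega}=\xi+V-V'+[V,\Omega]-\tfrac12[V',\Omega]+O(\Delta^3).
$$

Take $\Gamma=e^{\Omega}\Gamma_1e^{-\Omega}$. In the two commutator terms, $\Gamma_1$ can be replaced by $\Gamma_0$ with an error $O(\Delta^3/g)$. They then contribute $-\Delta^2/(2v|\sin u|)$ for each link of $V'$. Writing $\zeta=v|\sin u|$ and $\mathcal E=\sqrt{\zeta^2+\Delta^2}$, and using equation (6), we obtain

$$
\mathcal F\le-2\int_{-2\kappa}^{2\kappa}\frac{du}{2\pi}(\mathcal E-\zeta)+\frac{2\Delta^2}{g}+o(\Delta^2)
=-\int_{-2\kappa}^{2\kappa}\frac{du}{2\pi}\frac{(\mathcal E-\zeta)^2}{\mathcal E}+o(\Delta^2).
$$

The substitution $vu=\Delta\sinh y$ near $u=0$ shows that the last integral is $\Delta^2/(2\pi v)+o(\Delta^2)$. ∎

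## 4. Fluctuations of the pairing field

### 4.1. The infrared bound between tubes

Define a positive measure $\mu$ by $\sum_{j=1,2}\omega(S^j_{0\mathbf 0}S^j_{0\mathbf r})=\int e^{i\mathbf k\cdot\mathbf r}\mu(d\mathbf k)$.

**Lemma 2.** *For $g\le1$, the restriction of $\mu$ to $\mathbf k\ne0$ has a density, relative to $d^2k/(2\pi)^2$, which is at most*

$$
\frac{T}{gN(1-\hat J(\mathbf k))}+\frac{C}{N\sqrt{g(1-\hat J(\mathbf k))}}.\tag{7}
$$

*Proof.* We work on the torus at $T>0$. The ground-state bound follows by letting $T\to0$ at fixed volume.

Every term of $H$ is even in the fermion operators of each tube. Hence $H$ acts on an ordinary tensor product of tube Fock spaces. The kinetic energy is invariant under rotations of the spinor $\psi$. We rotate $S^2$ into $S^3$ while keeping $S^1$ fixed, after which all matrices are real in the occupation basis. Up to single-tube terms, the interaction is

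$$
\frac{gN}{2}\sum_{x,\mathbf r,\mathbf r'}J(\mathbf r-\mathbf r')\sum_{j=1,3}(S^j_{x\mathbf r}-S^j_{x\mathbf r'})^2.
$$

Let $\mathcal Z(\phi)$ be the partition function with $S^1_{x\mathbf r}$ replaced by $S^1_{x\mathbf r}-\phi_{x\mathbf r}$ in this expression, for real $\phi$.

Let $\vartheta$ be the reflection in a plane that bisects transverse bonds. No single-particle hopping crosses this plane. The matrix $J(\mathbf r-\vartheta\mathbf r')$, with $\mathbf r,\mathbf r'$ in one half of the torus, is positive semidefinite:

- For A it is diagonal and non-negative.
- For B it factorizes. The factor in the reflected direction is proportional to $z^{r+r'-1}+z^{L'+1-r-r'}$ with $z=e^{-1/\ell}$. The other factor has a positive Fourier transform.
- For C the property follows by superposition.

We can therefore apply the inequality of [18, 19], valid for real symmetric matrices:

$$
\big[\mathrm{Tr}\,e^{X\otimes1+1\otimes X'+\sum_iC_i\otimes C_i'}\big]^2\le
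\mathrm{Tr}\,e^{X\otimes1+1\otimes X+\sum_iC_i\otimes C_i}\;
\mathrm{Tr}\,e^{X'\otimes1+1\otimes X'+\sum_iC_i'\otimes C_i'}.
$$

It gives $\mathcal Z(\phi)^2\le\mathcal Z(\phi_L)\mathcal Z(\phi_R)$, where $\phi_L$ and $\phi_R$ are the two halves of $\phi$ extended by reflection.

Among the maximizers of $\mathcal Z$, choose one with the fewest pairs of neighbouring tubes on which $\phi$ differs. If such a pair existed, reflection between the two tubes would produce a maximizer with fewer of them. Hence $\mathcal Z(\phi)\le\mathcal Z(0)$.

Expand this inequality to second order in $\phi$. For $\mathbf k\neq0$, the static susceptibility of $\hat S=L'^{-1}\sum_{\mathbf r}e^{i\mathbf k\cdot\mathbf r}S^1_{0\mathbf r}$ is then at most $\bar\chi=1/[2gN(1-\hat J(\mathbf k))]$.

Each commutator with $S^1$ brings a factor $1/N$, while $H$ is of order $N$ per site. The double commutator $\bar c=\langle[\hat S^\dagger,[H,\hat S]]\rangle$ is therefore at most $C/N$. Now use the standard inequality $\langle\hat S^\dagger\hat S\rangle\le T\bar\chi+\frac12\sqrt{\bar\chi\bar c}$ ([24], corollary 4.3). Gauge symmetry gives the same bound for $S^2$, and weak convergence of the spectral measures gives (7). ∎

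### 4.2. Reduction to a single tube

For each pure phase, let $\Gamma$ be the flavour-averaged one-body density matrix of $\psi$ on one tube. Then $B(x)=(-1)^x\Phi(x)$. We restrict $\Gamma$ to $L$ consecutive sites and regard these as a ring. By stationarity, this changes the mean energy density only by $O(1/L)$.

By section 2.2, the atom of $\mu$ at $\mathbf k=0$ is $\|\rho\|^2$. Let $e$ be the energy per site and flavour, measured from the free ground state. Equation (4) and lemma 2 give

$$
e=\mathcal F(\Gamma)-g\int_{\mathbf k\ne0}\hat J\,d\mu
\ \ge\ \mathcal F(\Gamma)-C\sqrt g\,\varepsilon_0-T\varepsilon_1
=\mathcal F(\Gamma)-o(\Delta^2).\tag{8}
$$

The term $T\varepsilon_1$ is absent at $T=0$.

For an upper bound, put every flavour on every tube in the quasi-free state of lemma 1. Since $\langle(S^j)^2\rangle\ge\langle S^j\rangle^2$, the energy of this product state is at most the value of $\mathcal F$ in that lemma.

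At $T>0$ we also need the entropy $\mathcal S$ per site and flavour. Comparison with the free gas at temperature $T/g^{3/2}$ gives

$$
T\mathcal S\le g^{3/2}K+2T\int_k\ln\big(1+e^{-g^{3/2}|\xi_k|/T}\big)\le g^{3/2}K+CT^2g^{-3/2}.
$$

The last term is $O(\sqrt g\,\Delta^2)$. The variational principle and equation (8) now yield

$$
\mathcal F(\Gamma)-o(\Delta^2)\ \le\ e\ \le\ -\frac{\Delta^2}{2\pi v}+g^{3/2}K+o(\Delta^2).\tag{9}
$$

## 5. Low-energy states have the LO form

**Proposition.** *Suppose that $\mathcal F(\Gamma)\le-\Delta^2/(2\pi v)+g^{3/2}K+o(\Delta^2)$. Then*

$$
K\lesssim\Delta^2/g,\qquad|\tau(Q)|\lesssim\Delta/\sqrt g,\qquad\mathcal F=-\Delta^2/(2\pi v)+o(\Delta^2).
$$

*Moreover, there is $\eta=o(1)$ such that the parts $B^\pm$ of $B$ with Fourier support in $|p\mp2\kappa|\le\eta\Delta$ satisfy*

$$
\|B-B^+-B^-\|=o(\Delta),\qquad\big\|\,|B^\pm|-\Delta\,\big\|=o(\Delta).\tag{10}
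$$

The second estimate in (10) says that both plane waves are present at the same place. This excludes FF states, and also mixtures of FF domains.

### 5.1. An identity for the kinetic energy

For $\Delta\le s\le1$, set

$$
E_k=\sqrt{\xi_k^2+s^2},\quad\Gamma_*=\tfrac12(1-\xi/E),\quad W=\Gamma-\Gamma_*,\quad Y=\Gamma(1-\Gamma)\ge0.
$$

The diagonal blocks of $W$ and $Q$ are denoted by $W_i$ and $Q_i$. From $Y=\frac14-(W-\xi/2E)^2$ we get $\tau(EW^2)+\tau(EY)=\tau(\xi W)+\tau(s^2/4E)$. This can be written as

$$
K+c_s=A+D,\tag{11}
$$

where

$$
A=\tau\big(E(\alpha\alpha^\dagger+\alpha^\dagger\alpha)\big),\qquad
D=\tau\big(E(W_1^2+W_2^2)\big)+\tau(EY),
$$

and, as $s\to0$,

$$
c_s=\tau\big(E(\Gamma_*-\Gamma_0)^2\big)=2\int_k\frac{(E_k-|\xi_k|)^2}{4E_k}=\frac{s^2}{2\pi v}[1+o(1)].
$$

Let $\Pi_-=\Gamma_0$ and $\Pi_+=1-\Gamma_0$. We also use the identity

$$
R:=\Pi_+Q\Pi_+-\Pi_-Q\Pi_-=Q^2+Y,\qquad0\le R\le1,\tag{12}
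$$

which underlies the inequalities of [25, 26]. Together with (11), it implies $\tau(ER)\lesssim A+D+s^2$.

Densities are controlled by a Lieb–Thirring inequality, which we prove by Rumin's method [27].

**Lemma 3.** *If $0\le X\le1$ and $n(x)=X(x,x)$, then $\|n\|^2\lesssim\tau(EX)$, uniformly in $s$.*

*Proof.* The fraction of momenta with $E_k\le t$ is at most $Ct$. Let $n_t$ be the density of $X$ compressed to $E>t$. The triangle inequality gives $\sqrt n\le\sqrt{n_t}+\sqrt{Ct}$. Hence

$$
\int_0^\infty n_t\,dt\ge\int_0^\infty(\sqrt n-\sqrt{Ct})_+^2\,dt=\frac{n^2}{6C}.
$$

The average of the left side is $\tau(EX)$. ∎

### 5.2. The pair susceptibility

We call a momentum *near* if it lies within $w$ of $\pm\kappa$, and *far* otherwise. Pairs of momenta fall into three classes:

- $\mathrm o$: the momenta lie on opposite sides of the Fermi surface.
- $\mathrm{sn}$: they lie on the same side, and both are near.
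- $\mathrm{sf}$: they lie on the same side, and at least one is far.

We put $\mathrm G=\mathrm o\cup\mathrm{sn}$. The label $\mathrm{far}$ denotes all pairs with at least one far momentum.

For a class $\mathcal C$, restrict the following sums to $(k+p,k)\in\mathcal C$:

$$
\hat\rho^{\mathcal C}(p)=\int_k\alpha_{k+p,k},\quad
a^{\mathcal C}(p)=\int_k(E_{k+p}+E_k)|\alpha_{k+p,k}|^2,\quad
\chi^{\mathcal C}(p)=\int_k\frac1{E_{k+p}+E_k}.
$$

Let $\rho^{\mathcal C}(x)=\sum_p\hat\rho^{\mathcal C}(p)e^{ipx}$ and $A^{\mathcal C}=\mathbb E\sum_pa^{\mathcal C}(p)$. Without a superscript, all pairs are included. The Schwarz inequality gives

$$
|\hat\rho^{\mathcal C}(p)|^2\le\chi^{\mathcal C}(p)\,a^{\mathcal C}(p).\tag{13}
$$

Let $d(p)$ be the distance of $p$ from $\{\pm2\kappa\}$, and let $m(p)=\min(1,d(p)^2/\Delta^2)$.

**Lemma 4.** *(a) Uniformly in $s$, we have $\chi^{\rm far}\le C$ for all $p$ and $\chi^{\rm o}(p)\le C$ for $d(p)>w$. For $|p|>w$,*

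$$
\chi(p)\le\frac1{2\pi v}\ln\frac1{s+d(p)}+C.
$$

*(b) Let $s=\Delta$ and $d(p)\le w$. Then $c\le\chi^{\rm G}(p)\le1/g-c\,m(p)+o(1)$. If $d(p)\le\Delta$, then $g\chi^{\rm G}(p)=1+o(1)$.*

*Proof.* (a) The integrand is bounded on far pairs. It is also bounded on pairs near the same Fermi point when $|p|>w$. For $|p|\le w$, the pairs of class $\mathrm o$ have measure $O(|p|)$ and denominators at least $c|p|$.

It remains to consider pairs near opposite Fermi points. By symmetry take $k=-\kappa+a$ and $p=2\kappa+\delta$. Put $E^0(a)=\sqrt{v^2a^2+s^2}$. Linearizing the dispersion changes the denominator by $O(a^2+(a+\delta)^2)$, so it changes the integrand by a bounded amount. Integration of $1/[E^0(a)+E^0(a+\delta)]$ gives the stated logarithm.

(b) The lower bound comes from the near pairs. For $\sqrt\Delta\le d(p)\le w$, part (a) gives $\chi\le1/(2g)+C$, which suffices.

For $|\delta|\le\sqrt\Delta$, we apply dominated convergence to the bounded linearization error and to the far pairs. This has two consequences. First, $\chi^{\rm G}(2\kappa)$ differs from the integral in (6) by $o(1)$. Second, we may use the linearized integrand to compare $\delta$ with $0$. The identity

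$$
\frac1{4E}+\frac1{4E'}-\frac1{E+E'}=\frac{(E-E')^2}{4EE'(E+E')}
$$

then gives

$$
\chi^{\rm G}(2\kappa+\delta)=\frac1g-\int_{\mathbb R}\frac{da}{2\pi}\frac{(E-E')^2}{4EE'(E+E')}+o(1),
$$

with $E=E^0(a)$ and $E'=E^0(a+\delta)$. The integral depends only on $\delta/\Delta$, and it is bounded for $|\delta|\le\Delta$. It is at least $c\,m(p)$. To see this, keep only $\Delta\le|a|\le2\Delta$ when $|\delta|\le\Delta$, and only $|a|\le\Delta/4$ otherwise. ∎

### 5.3. First estimates

We first bound all quantities up to constants. The part of $\alpha$ that connects momenta on the same side is $\Pi_+R_{12}\Pi_+-\Pi_-R_{12}\Pi_-$. Since $R\ge0$, its density is bounded by the densities of the diagonal blocks of $\Pi_\pm R\Pi_\pm$. Lemma 3 controls these, and lemma 4(a) controls class $\mathrm o$. Hence

$$
\mathbb E\sum_{|p|\le w}|\hat\rho(p)|^2\le C_1(A+D+s^2),\tag{14}
$$

with $C_1$ independent of $s$.

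For $|p|>w$, apply the Schwarz inequality with the weight of the far pairs halved:

$$
|\hat\rho(p)|^2\le\big(\chi(p)+\chi^{\rm far}(p)\big)\big(a(p)-\tfrac12a^{\rm far}(p)\big).
$$

Choose $s=C_2\Delta$. By lemma 4(a), a sufficiently large constant $C_2$ ensures that $g(\chi+\chi^{\rm far})\le1-(C_1+2)g$. Equations (11) and (14) then give, for small $g$,

$$
\mathcal F-g^{3/2}K\ge\tfrac12D+gA+\tfrac14A^{\rm far}-Cs^2.
$$

The left side is negative by hypothesis. Each of the first three terms on the right is therefore $O(\Delta^2)$.

From now on we take $s=\Delta$, which only decreases $E$. We have obtained

$$
\begin{gathered}
\tau\big(E(Q_1^2+Q_2^2)\big)+\tau(EY)+A^{\rm far}\lesssim\Delta^2,\\
K+A+\tau(ER)\lesssim\Delta^2/g,\qquad\|B\|\lesssim\Delta.
\end{gathered}\tag{15}
$$

In addition, $|\tau(Q_i)|^2\le\tau(EQ_i^2)\int_kE_k^{-1}\lesssim\Delta^2/g$.

### 5.4. Pairs on the same side of the Fermi surface

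Equation (13) overestimates the contribution of pairs on the same side. Using it for all pairs would give a wrong prefactor in $\Delta$, so we need two better bounds.

By equation (12), $R_{12}=Q_1\alpha+\alpha Q_2+Y_{12}$. Let $\Pi$ project on the near momenta on one side of the Fermi surface. Then

$$
|(\Pi Q_1\alpha\Pi)(x,x)|^2\le(\Pi Q_1^2\Pi)(x,x)\,(\Pi\alpha^\dagger\alpha\Pi)(x,x).
$$

By lemma 3 and (15), the average of the right side is at most $C[\tau(EQ_1^2)A]^{1/2}\lesssim\Delta^2/\sqrt g$. The term $\alpha Q_2$ is treated in the same way. Positivity of $Y$ and lemma 3 bound the contribution of $Y_{12}$ by $C\tau(EY)$. Thus

$$
\|\rho^{\rm sn}\|^2\lesssim\Delta^2/\sqrt g.\tag{16}
$$

For class $\mathrm{sf}$, equations (13) and (15) give $\|\rho^{\rm sf}\|\lesssim\Delta$. Positivity of $R$ also bounds $|\rho^{\rm sf}|$ pointwise by a sum of four terms $\sqrt{r_{\rm far}\,r}$. Here $r$ and $r_{\rm far}$ are densities of diagonal blocks of $R$ compressed to sets of momenta, the latter to far momenta only.

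By (12) and (15), the average of $r_{\rm far}$ is $O(\Delta^2)$. By lemma 3, $\|r\|\lesssim\Delta/\sqrt g$. Since $|B|\le g$, two applications of the Schwarz inequality give

$$
|\langle B,\rho^{\rm sf}\rangle|\lesssim\Delta\,\big(g\,\|B\|\,\|r\|\big)^{1/2}\lesssim g^{1/4}\Delta^2.\tag{17}
$$

Consequently,

$$
g\|\rho\|^2\le g\|\rho^{\rm G}\|^2+2|\langle B,\rho^{\rm sf}\rangle|=g\|\rho^{\rm G}\|^2+o(\Delta^2).\tag{18}
$$

### 5.5. The pair momentum

For $d(p)>w$, equation (13) and lemma 4(a) give

$$
a(p)-g|\hat\rho^{\rm G}(p)|^2\ge\tfrac12a(p)-2g|\hat\rho^{\rm sn}(p)|^2.
$$

By (16), the last term sums to $o(\Delta^2)$.

For $d(p)\le w$, put $\beta(p)=\hat\rho^{\rm G}(p)/\chi^{\rm G}(p)$. Completing the square gives

$$
a^{\rm G}-g|\hat\rho^{\rm G}|^2=z(p)+\chi^{\rm G}(1-g\chi^{\rm G})|\beta|^2,
$$

where

$$
z(p)=\int_{k,\,\rm G}(E_{k+p}+E_k)\Big|\alpha_{k+p,k}-\frac{\beta(p)}{E_{k+p}+E_k}\Big|^2 .
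$$

We bound the coefficient of $|\beta|^2$ with lemma 4(b). If $g\chi^{\rm G}\le1/2$, it is at least $c$. Otherwise it is at least $c\,m(p)-o(1)$, and $|\beta|\le2g|\hat\rho^{\rm G}|$. Since $g\|\rho^{\rm G}\|\lesssim\Delta$, the $o(1)$ terms sum to $o(\Delta^2)$.

Let $Z=\mathbb E\sum_{d(p)\le w}z(p)$. Let $A'$ be the part of $A$ that remains after removing the pairs of class $\mathrm G$ with $d(p)\le w$. Equations (11) and (18) now give

$$
\mathcal F\ge-\frac{\Delta^2}{2\pi v}-o(\Delta^2)+D+Z+\tfrac12A'+c\,\mathbb E\sum_{d(p)\le w}m(p)|\beta(p)|^2.\tag{19}
$$

By (15), $g^{3/2}K=o(\Delta^2)$. The hypothesis of the proposition therefore fixes $\mathcal F$ as claimed. It also forces each of the last four terms in (19) to be $o(\Delta^2)$.

The Fourier coefficients of $B$ are $g\chi^{\rm G}\beta$ on $d(p)\le w$, plus a remainder. This remainder comes from $g\rho^{\rm sf}$, from $g\rho^{\rm sn}$, and from $g\rho^{\rm o}$ on $d(p)>w$. All three have norm $o(\Delta)$.

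We can thus choose $\eta\to0$ so slowly that both $\hat B$ and $\beta$ have squared norm $o(\Delta^2)$ on $d(p)>\eta\Delta$. This proves the first estimate in (10). On $d(p)\le\eta\Delta$, lemma 4(b) shows that $\beta-\hat B$ has norm $o(\Delta)$. The restriction on the Fourier support also gives

$$
\|B^\pm(\cdot+y)-e^{\pm2i\kappa y}B^\pm\|\le\min(2,\eta\Delta|y|)\,\|B\|.\tag{20}
$$

### 5.6. The local amplitude

Let $f$ project on $|k-\kappa|\le\Delta$, and let $\phi_x=f\delta_x$. We write $|\cdot|_2$ for the norm of a one-particle vector, so that $|\phi_x|_2^2\lesssim\Delta$. Set

$$
I=\int_k\frac{f(k)}{4E_k^2},
$$

which is of order $1/\Delta$. We compute $|\alpha^\dagger\phi_x|_2$ in two ways.

*From the Pauli principle.* We have $\alpha\alpha^\dagger=\gamma_1(1-\gamma_1)-Y_{11}$, with $\gamma_1=\Gamma_*+W_1$ and $\Gamma_*(1-\Gamma_*)=\Delta^2/4E^2$. Therefore

$$
\big|\,|\alpha^\dagger\phi_x|_2^2-\Delta^2I\,\big|\lesssim|\phi_x|_2\,|W_1\phi_x|_2+(\phi_x,Y_{11}\phi_x).
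$$

Since $E\ge\Delta$, the averages of $|W_1\phi_x|_2^2$ and of $(\phi_x,Y_{11}\phi_x)$ are at most $D/\Delta=o(\Delta)$. Using $(\sqrt a-\sqrt b)^2\le|a-b|$, we find

$$
\big\|\,|\alpha^\dagger\phi_x|_2-\Delta\sqrt I\,\big\|^2=o(\Delta).\tag{21}
$$

*From the pairing field.* Regard $B^+$ as a multiplication operator, and let $X=f\alpha-(f/2E)B^+$. We claim that $\tau(XX^\dagger)=o(\Delta)$.

Replace $\alpha_{k,k-p}$ by $\beta(p)/(E_k+E_{k-p})$ on the pairs of class $\mathrm G$ with $d(p)\le w$, and by zero elsewhere. The squared error is at most $(Z+A')/\Delta=o(\Delta)$. There remain three ranges of $p$:

- Modes with $d(p)>\eta\Delta$ contribute at most $CI\cdot o(\Delta^2)=o(\Delta)$.
- For $|p+2\kappa|\le\eta\Delta$, the momentum $k-p$ is far, and the contribution is $O(\Delta^3)$.
- For $|p-2\kappa|\le\eta\Delta$, all pairs belong to $\mathrm G$ and $E_k+E_{k-p}=2E_k[1+o(1)]$. Replacing $\beta$ by $\hat B$ costs $CI\cdot o(\Delta^2)$.

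This proves the claim. It means that $\alpha^\dagger\phi_x$ agrees, up to a mean-square error $o(\Delta)$, with the vector

$$
y\mapsto\overline{B^+(y)}\,u(y-x),
$$

where $u$ is the Fourier transform of $f/2E$. We have $|u|_2^2=I$, and summation by parts gives $|u(y)|\lesssim(1+\Delta|y|)^{-1}$. By (20), replacing $|B^+(y)|$ with $|B^+(x)|$ causes a mean-square error of at most

$$
C\Delta^2\sum_y\frac{\min(1,\eta^2\Delta^2y^2)}{(1+\Delta|y|)^2}\lesssim\eta\Delta.
$$

Hence

$$
\big\|\,|\alpha^\dagger\phi_x|_2-|B^+(x)|\sqrt I\,\big\|^2=o(\Delta).\tag{22}
$$

Comparison of (21) and (22) gives $\|\,|B^+|-\Delta\|^2=o(\Delta)/I=o(\Delta^2)$. The same argument with $f$ centred at $-\kappa$ applies to $B^-$. This completes the proof of the proposition. ∎

## 6. Long-range order and broken symmetries

### 6.1. Proof of the theorem

By equation (9), the proposition applies to the random density matrix of section 4.2. We recall that $\Phi(x)=(-1)^xB(x)$ and $(-1)^xe^{\pm2i\kappa x}=e^{\mp iqx}$.

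By stationarity, the distributions $\mathbb E|\hat B(p)|^2$, shifted by $\pi$, converge weakly to $\nu$ as $L\to\infty$. Equation (10) therefore gives (ii).

By lemma 2 and the Schwarz inequality, the transverse spectral measure of $\omega(P^\dagger_{0\mathbf 0}P_{x\mathbf r})$ is absolutely continuous away from $\mathbf k=0$. Its atom at $\mathbf k=0$ is $g^{-2}\int e^{ipx}\nu(dp)$. The Riemann–Lebesgue lemma and (ii) then give (i).

For $|y|\le\Lambda/\Delta$, equations (10) and (20) show that

$$
B(x+y)=\Delta\,e^{i\theta_+(x)+2i\kappa y}+\Delta\,e^{i\theta_-(x)-2i\kappa y}+o(\Delta)
$$

in mean square, where $\theta_\pm=\arg B^\pm$. Multiplication by $(-1)^{x+y}$ turns the two waves into an LO profile. Averaging over $y$ and using stationarity gives (iii).

Finally, the polarization is $1-\tau(\Gamma)=q/\pi-\tau(Q)$. The energy is fixed by (9) and the proposition. This proves (iv). ∎

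### 6.2. The nature of the pure phases

Suppose that a pure phase is invariant under translation along the tubes, possibly combined with a gauge transformation. This is the case for BCS, Sarma and FF states. Then $\Phi$ is a single plane wave, so $\Phi(1)\Phi(3)-\Phi(2)^2=0$.

For the profile in (iii), this combination has modulus $4\Delta^2\sin^2q$. Taking $n=3$, we conclude that with probability $1-o(1)$ the pure phase breaks gauge symmetry and has no such translation invariance.

These phases also satisfy Yang's criterion for off-diagonal long-range order [28] in three dimensions. The matrix $\omega_\lambda(P^\dagger_{x\mathbf r}P_{x'\mathbf r'})$ dominates the rank-one matrix $g^{-2}\overline{\Phi(x)}\Phi(x')$. In a cube of side $n$, its largest eigenvalue is thus at least $g^{-2}n^2\sum_{x=1}^n|\Phi(x)|^2$. By the ergodic theorem, this is proportional to the volume almost surely on the event $\Phi\not\equiv0$.

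### 6.3. Connection to striped phases

In the variables $\psi$, equation (1) describes doped tubes of density $1-q/\pi+o(1)$, coupled by an easy-plane exchange. For kernel A, a rotation by $\pi$ on one sublattice of tubes makes this exchange antiferromagnetic.

The theorem then gives collinear magnetic order with wave vector $\pi-q$ along the tubes. This is an antiphase stripe pattern, with one node per doped hole to leading order. Such stripes have been found numerically in related mixed-dimensional models [29].

## 7. Conclusions and outlook

We have shown that FFLO order survives all quantum fluctuations in a translation-invariant, short-range lattice model in three dimensions. The order is driven by spin imbalance, and $q$ need not be commensurate with the lattice. The stable form is the LO standing wave. With a power-law tail in the tunnelling, the order also survives thermal fluctuations up to $T=g\Delta$, which is within a logarithmic factor of $\Delta$.

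The result has the following limits.

- Reflection positivity requires half filling and the absence of single-particle hopping between tubes. We have not proved FFLO order for the ordinary square or cubic Hubbard model.
- The number of flavours, or the tunnelling range, must be large on a scale that is exponential in $1/g$. We do not claim that this condition is necessary.
- The peaks of $\nu$ are shown to be much narrower than the inverse coherence length, but not to be exact delta functions. A slow drift of $\theta$ and $\varphi$ along the tubes is not excluded.
- Positive temperature is covered only for kernel C, because $\varepsilon_1$ diverges logarithmically for A and B.

The last two points both call for a lower bound on the stiffness along the tubes, which transverse reflections do not provide. The multiscale method of [14] avoids reflection positivity of the full Hamiltonian in the balanced case. Extending it to polarized systems is a natural next step.
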